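\documentclass{amsproc}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[The QSSEP at all times]{The Quantum Symmetric Simple Exclusion Process at all times: billiards, trees and free cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large scale fluctuations of the open Quantum Symmetric Simple Exclusion Process are described by loop functions, which satisfy a nonlinear hierarchy of heat equations. Biane expressed the stationary solution as a sum over Schr\"oder trees and as a free cumulant of commuting projections. We solve the hierarchy explicitly at all times, for every bounded initial condition. The solution is built from a kernel which is a sum over trees of collisions in a one-dimensional billiard. This kernel has a symmetry exchanging the open and the closed process, and at each time it is an operator-valued free cumulant of commuting idempotents. Biane's formula is the limit $t\to\infty$, and the first correction to it is again a free cumulant.
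\end{abstract}

\maketitle

\section{Introduction}

The Quantum Symmetric Simple Exclusion Process (QSSEP) describes fermions hopping with random amplitudes along a chain between two reservoirs; see \cite{BB} for a survey. On a long chain its fluctuations are encoded in \emph{loop functions} $g_n(x_1,\dots,x_n,t)$, with $x_a\in[0,1]$. In the steady state these are given by the loop polynomials of Bernard and Jin \cite{BJ}. Biane \cite{Bi} wrote the polynomials as sums over Schr\"oder trees and deduced that
\begin{equation}\label{biane}
g_n(x_1,\dots,x_n,\infty)=\kappa_n(\Pi_{x_1},\dots,\Pi_{x_n}),
\end{equation}
where $\kappa_n$ is the free cumulant and $\Pi_x=1_{[0,x]}$ is a random variable on $[0,1]$ with Lebesgue measure.

Hruza and Bernard \cite{HB} then showed that the relation with non-crossing partitions persists at finite time. They derived the evolution equations of the $g_n$ and gave a short derivation of (\ref{biane}). Bernard \cite{Be} has interpreted these equations by means of a free stochastic process. Exact results on the dynamics are known for all-to-all hopping \cite{BPS} and for spatially periodic noise \cite{A}. For the QSSEP itself the equations can be iterated, as they are triangular, but to our knowledge no analogue of Biane's formula at finite time has been found.

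In this paper we give such a formula, for all $n$, all $t>0$ and all bounded measurable initial conditions (Theorem \ref{main}). It reads
$$g_n(x,t)=\sum_{\sigma\in NC(n)}\int K_\sigma(x,y,t)\,\nu_{\sigma^{-1}\gamma}(dy).$$
Here $\sigma^{-1}\gamma$ is the Kreweras complement of $\sigma$, the $\nu$ are mixed derivatives of the initial data, and $K_\sigma$ is a product of kernels $K_m$, each an explicit sum over trees.

The interpretation (\ref{biane}) also extends to all times. As a function of $y$, the kernel $K_n$ solves the equations of the \emph{closed} chain (Theorem \ref{kernel}), and it is the operator-valued free cumulant of a family of commuting idempotents distributed as the $\Pi_x$ (Theorem \ref{free}). This explains why the $\Pi_x$ appear in (\ref{biane}): they are the initial conditions of a dual, closed, process.

Letting $t\to\infty$ we recover (\ref{biane}), together with the next term (Theorem \ref{long}). For $x_1\le x_2$ the first cases are
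$$
\begin{array}{rcl}
g_1&=&x_1+\frac{A}{\pi}e^{-\pi^2t}\sin\pi x_1+\cdots\\[4pt]
g_2&=&x_1(1-x_2)+\frac{2A}{\pi}e^{-\pi^2t}\big((1-x_2)\sin\pi x_1-x_1\sin \pi x_2\big)+\cdots
\end{array}
$$
where $A$ depends only on the initial density.

The method is a Bethe ansatz. It uses Yang's $R$-matrix \cite{Y} and the unfolding of an alcove by an affine Weyl group, as in \cite{GS,EOS}. A scalar interaction of the same kind as ours occurs for sticky Brownian motions, which are solved by Bethe ansatz in \cite{BW}. What makes it work here is that the loop equations are governed by a product of two $R$-matrices, of which only the terms indexed by trees survive. Like the results of \cite{Bi}, our theorems concern the limiting equations. We do not prove that the lattice model converges to them.

Section 2 recalls the model and Section 3 the equations. Section 4 introduces billiards and trees of collisions. The formula is proved in Section 5 and interpreted in terms of free cumulants in Section 6. Section 7 treats large times.

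\section{The model}

This section only provides motivation; details are in \cite{BB,HB}. The two-point functions of the QSSEP on $N$ sites form a random Hermitian matrix $G$, which evolves by
$$dG=i[dh,G]-\tfrac12[dh,[dh,G]]+\text{boundary terms},\qquad dh=\sum_{j=1}^{N-1}\big(E_{j,j+1}dW^j+E_{j+1,j}d\overline W{}^j\big).$$
The $W^j$ are independent complex Brownian motions and the $E_{ij}$ are matrix units. The boundary terms drive the two ends towards the densities of the reservoirs, which we take to be $0$ and $1$ as in \cite{Bi}. At time $N^2t$, and for $i_a/N\to x_a$, the loop function $g_n(x,t)$ describes the limit of $N^{n-1}$ times the cumulant $E[G_{i_1i_2}G_{i_2i_3}\cdots G_{i_ni_1}]^c$.

Without boundary terms the chain is called \emph{closed}. In that case $G_t=U_tG_0U_t^*$ for a random unitary matrix $U_t$, and the loop functions obey the same bulk equations, with Neumann boundary conditions.

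\section{Characterization of the loop functions}

Let $I=[0,1]$. A \emph{sector} of $I^n$ is a set $\{x_{s(1)}\le\dots\le x_{s(n)}\}$ with $s\in S_n$. A function on $I^n\times(0,\infty)$ is \emph{regular} if it is continuous, and $C^\infty$ on the product of each sector with $(0,\infty)$. If $g$ is regular, Green's formula shows that the distribution $(\partial_t-\Delta)g$ in the open cube is the sum of its pointwise value and of measures on the hyperplanes $x_i=x_j$, given by the jumps of the normal derivatives. It can therefore be computed near points where at most two coordinates agree.

Permutations are composed from right to left, and $\gamma=(12\ldots n)$. Given functions $g_m$ invariant under cyclic shifts of their variables, we put $g_c=g_m(x_{a_1},\dots,x_{a_m},t)$ for a cycle $c=(a_1\ldots a_m)$. For a permutation $\sigma$ we put $g_\sigma=\prod g_c$, the product being over all cycles of $\sigma$, including fixed points. The same notation will be used for kernels and measures. The following are the equations of \cite{HB}.

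\begin{definition}\label{def}
Let $g_n^0$, $n\ge1$, be bounded, measurable, cyclically invariant functions on $I^n$. Loop functions with initial condition $g^0$ are regular, cyclically invariant functions $g_n$ such that:
\begin{enumerate}
\item In the open cube,
\begin{equation}\label{loop}
(\partial_t-\Delta)g_\gamma=2\sum_{i<j}\delta(x_i-x_j)\,\partial_i\partial_j\,g_{(ij)\gamma}.
\end{equation}
\item $g_1(0,t)=0$, $g_1(1,t)=1$, and $g_n$ vanishes on the boundary of $I^n$ for $n\ge2$.
\item $g_n(\cdot,t)\to g_n^0$ in $L^1$ as $t\to0$.
\end{enumerate}
\end{definition}

The cycles of $(ij)\gamma$ are $(i\ldots j-1)$ and $(j\ldots n\,1\ldots i-1)$, so each term on the right of (\ref{loop}) is a product of first derivatives of two shorter loops.

For an $n$-cycle $\sigma$, let $Q_\sigma$ be the restriction of $g_\sigma$ to $x_1\le\dots\le x_n$. Continuity and the jump condition across $x_i=x_{i+1}$ are then the continuity and exchange relations of \cite[Definition 3.1]{Bi}. A polynomial of degree one in each variable is harmonic, so the loop polynomials form a solution which does not depend on $t$.

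\begin{lemma}\label{unique}
Let $F,F'$ be regular, with the same boundary values and with $(\partial_t-\Delta)F=(\partial_t-\Delta)F'$. If $F-F'\to0$ in $L^1$ as $t\to0$, then $F=F'$.
\end{lemma}

\begin{proof}
The difference solves the heat equation in the open cube, so it is smooth there. It is continuous and vanishes on the boundary. Hence it evolves by the Dirichlet semigroup, and its $L^1$ norm is non-increasing.
\end{proof}

By induction on $n$, there is at most one family of loop functions with a given initial condition.

\section{Some combinatorial objects}

\subsection{Non-crossing partitions and free cumulants}
We refer to \cite{NS} for this subsection. Let $|\sigma|$ be the least number of transpositions with product $\sigma$. A factorization of a permutation is \emph{minimal} if these lengths add up. We write $\beta\le\sigma$ if $\sigma=\beta\cdot(\beta^{-1}\sigma)$ is minimal. The factors in a minimal factorization of $\sigma$ preserve each cycle of $\sigma$, and such a factorization amounts to a minimal factorization of each cycle. One has $(ij)\le\sigma$ exactly when $i$ and $j$ lie in the same cycle, which is then split in two in $(ij)\sigma$.

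Taking cycles identifies $\{\sigma\le\gamma\}$ with the set $NC(n)$ of non-crossing partitions, and $\sigma^{-1}\gamma$ with the Kreweras complement of $\sigma$. A sum over $\sigma\rho=\gamma$ will always mean a sum over minimal factorizations. In such a factorization a cycle of $\sigma$ and a cycle of $\rho$ share at most one point: if they shared $i$ and $j$, then $\gamma=\sigma(ij)\cdot(ij)\rho$ would have length at most $n-3$.

The free cumulants of a unital linear form $\varphi$ are defined by $\varphi(a_1\cdots a_n)=\sum_{\sigma\le\gamma}\kappa_\sigma(a_1,\dots,a_n)$. From now on $\varphi$ is the Lebesgue integral on $I$.

\subsection{Billiards}
Let $f(z)=\operatorname{dist}(z,2\Z)$, which folds $\R$ onto $I$. In $\R^n$ consider the \emph{mirrors} $z_a\in\Z$ and the \emph{collision hyperplanes} $z_a\pm z_b\in2\Z$, $a\ne b$. These are the reflecting hyperplanes of the affine Weyl group of type $\tilde C_n$. They cut $\R^n$ into alcoves, and the alcoves contained in $I^n$ are the interiors of the sectors. Off the mirrors, put $\epsilon_a=f'(z_a)=\pm1$ and $\epsilon(z)=\prod_a\epsilon_a$.

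Let $y\in I^n$ and $z\in\R^n$ lie on none of the hyperplanes. Folding the segment from $y$ to $z$ gives $n$ particles which bounce in $I$, particle $a$ going from $y_a$ to $f(z_a)$. Two particles meet when the segment crosses a collision hyperplane. After a small perturbation the crossings occur at distinct times, and we number the collisions $\ell=1,\dots,m$ in chronological order.

For a collision $\ell$ between $a$ and $b$, let $\tau_\ell=(ab)$. Let $\alpha_\ell=\pm\mathbf e_a\pm\mathbf e_b$ be the normal to its hyperplane with $\langle\alpha_\ell,z-y\rangle>0$. With indeterminates $k_1,\dots,k_n$, put
$$\theta_\ell=-\alpha_{\ell,a}\alpha_{\ell,b},\qquad h_\ell=\frac{\alpha_{\ell,a}}{k_a}+\frac{\alpha_{\ell,b}}{k_b}.$$
The sign $\theta_\ell$ is the value of $\epsilon_a\epsilon_b$ at the collision, and
\begin{equation}\label{h}
\langle\alpha_\ell,k\rangle/h_\ell=-\theta_\ell\,k_ak_b.
\end{equation}
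With one more indeterminate $q$, define in the group algebra of $S_n$
$$R(y,z)=\Big(1+\frac{q\tau_m}{h_m}\Big)\cdots\Big(1+\frac{q\tau_1}{h_1}\Big)=\sum_{\lambda\in S_n}R_\lambda\,\lambda .$$

\begin{lemma}\label{YB}
The product $R(y,z)$ depends only on the alcoves of $y$ and $z$. Suppose that $z$ moves to an adjacent alcove, through a hyperplane which did not separate it from $y$. If this is a mirror, $R$ is unchanged. If it is a collision hyperplane, $R$ is multiplied on the left by the corresponding factor $1+q\tau/h$.
\end{lemma}

\begin{proof}
The product makes sense for any minimal gallery of alcoves from $y$ to $z$, and the segment provides such a gallery. Both claims follow once we know that all minimal galleries give the same product.

Two minimal galleries are related by braid moves \cite[Theorem 3.3.1]{BjB}. Such a move reverses the order of the hyperplanes through a face of codimension two. The transpositions involved are equal or disjoint, and so commute, unless the face is a collision of three particles.

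In that case we have the three transpositions $\tau_1,\tau_2,\tau_3$ of these particles. The middle normal is the sum of the other two, so $h_2=h_1+h_3$. Moreover $c=\tau_3\tau_2=\tau_2\tau_1$ is a $3$-cycle and $\tau_3\tau_1=c^{-1}$. The coefficient of $q^2$ in the product of the three factors is
$$c\Big(\frac1{h_3h_2}+\frac1{h_2h_1}\Big)+\frac{c^{-1}}{h_3h_1}=\frac{c+c^{-1}}{h_1h_3},$$
which is unchanged by reversing the order. The same is true of the coefficient of $q$, and of that of $q^3$ because $\tau_3\tau_2\tau_1$ is an involution.
\end{proof}

\subsection{Trees of collisions}
Let $n\ge2$ and $\beta\le\gamma$. A \emph{tree of collisions} of type $\beta$ is a pair $T=(T',T'')$ of sets of collisions with the following property: the products of the $\tau_\ell$ over $T'$ and over $T''$, with later collisions on the left, are minimal factorizations of $\beta^{-1}$ and of $\beta^{-1}\gamma$ respectively. These $n-1$ transpositions generate a group containing $\gamma$, so they are the edges of a tree on $\{1,\dots,n\}$. We denote by $\mathcal T_\beta(y,z)$ the set of such pairs, and write $\ell\in T$ for $\ell\in T'\cup T''$.

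For any $\beta,\sigma\in S_n$ put
$$\Lambda_\sigma^\beta(y,z)=[q^{|\sigma|}]\,R_{\beta^{-1}}R_{\beta^{-1}\sigma}.$$
Since $R_\lambda$ is divisible by $q^{|\lambda|}$, this vanishes unless $\beta\le\sigma$, and only minimal factorizations contribute to it. In particular $\Lambda_\gamma^\beta=\sum_{T\in\mathcal T_\beta}\prod_{\ell\in T}h_\ell^{-1}$. For $\beta\le\sigma$, only collisions within a cycle of $\sigma$ are used, and transpositions in different cycles commute. Thus \emph{$\Lambda_\sigma^\beta$ is the product of the corresponding quantities for the cycles of $\sigma$}, each computed in the billiard formed by the particles of that cycle.

\subsection{The weight of a tree}
Let $p_t(v)=(4\pi t)^{-1/2}e^{-v^2/4t}$, and let $d_a\geq1$ be the degree of $a$ in the tree $T$. For $v\in\R^n$ define
\begin{equation}\label{weight}
w_T(v,t)=\prod_{\ell\in T}\theta_\ell\int_{[0,\infty)^{T}}\ \prod_{a=1}^np_t^{(d_a-1)}\Big(v_a+\sum_{\ell\in T}s_\ell\alpha_{\ell,a}\Big)\,ds,
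\end{equation}
where $p_t^{(d)}$ is the $d$-th derivative. This is a smooth solution of the heat equation in $v$.

The $\alpha_\ell$, $\ell\in T$, are linearly independent, because $T$ is a tree. For $v=z-y$ we have $\langle\alpha_\ell,v\rangle\ge0$, hence $|v+\sum s_\ell\alpha_\ell|^2\ge|v|^2+|s|^2/C$ with $C$ depending only on $n$. Since $\sum_a(d_a-1)=n-2$, every derivative of order $r$ in $v$ satisfies
\begin{equation}\label{wbound}
|\partial^rw_T(z-y,t)|\le C_{n,r}\,t^{-(n-1+r)/2}e^{-|z-y|^2/8t}.
\end{equation}

We also need a Fourier form of the weights. Choose $\xi\in\R^n$ with $\langle\alpha_\ell,\xi\rangle<0$ for all collisions, for instance $\xi=y-z$, and put
$$J[\phi](v,t)=\int_{\xi+i\R^n}\phi(k)\,e^{\langle k,v\rangle+t\langle k,k\rangle}\frac{dk}{(2\pi i)^n},$$
the bracket being bilinear. On this contour, (\ref{h}) gives $h_\ell^{-1}=\theta_\ell k_ak_b\int_0^\infty e^{s\langle\alpha_\ell,k\rangle}ds$. Therefore, for any such $\xi$,
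\begin{equation}\label{fourier}
\sum_{T\in\mathcal T_\beta(y,z)}w_T=J\Big[\frac{\Lambda_\gamma^\beta(y,z)}{k_1\cdots k_n}\Big].
\end{equation}

\section{The formula}

\subsection{The kernel}
For $n=1$ let $K_1$ be the primitive of the Neumann heat kernel:
\begin{equation}\label{K1}
K_1(x,y,t)=x+\sum_{m\ge1}\frac{2}{m\pi}e^{-m^2\pi^2t}\sin(m\pi x)\cos(m\pi y).
\end{equation}
Then $0\le K_1\le1$, and $K_1(\cdot,y,t)\to1_{[y,1]}$ in $L^1$ as $t\to0$. Moreover $-\partial_yK_1$ is the Dirichlet heat kernel.

For $n\ge2$ and $x,y$ interior to sectors, let $Z_\beta(x)=\{z\in\R^n: f(z_a)=x_{\beta(a)}\text{ for all }a\}$ and define
\begin{equation}\label{K}
K_n(x,y,t)=\sum_{\beta\in NC(n)}\ \sum_{z\in Z_\beta(x)}\epsilon(z)\sum_{T\in\mathcal T_\beta(y,z)}w_T(z-y,t).
\end{equation}
For example, when $n=2$ a tree is a single collision, so that
$$K_2=\sum_{z}\epsilon(z)\sum_\ell\theta_\ell\int_0^\infty p_t(z_1-y_1+s\alpha_{\ell,1})\,p_t(z_2-y_2+s\alpha_{\ell,2})\,ds,$$
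the first sum being over the $z$ with $\{f(z_1),f(z_2)\}=\{x_1,x_2\}$.

For a cycle $c=(a_1\ldots a_m)$ we put $K_c=K_m(x_{a_1},\dots,x_{a_m},y_{a_1},\dots,y_{a_m},t)$. Relabelling the particles shows that $K_c$ is given by (\ref{K}) with $c$ in place of $\gamma$. In particular $K_n$ is invariant under simultaneous cyclic shifts of $x$ and $y$.

\begin{theorem}\label{kernel}
Let $n\ge2$.
\begin{enumerate}
\item $K_n$ extends continuously to $I^n\times I^n\times(0,\infty)$, and is smooth when $x$ and $y$ stay in given sectors. If $D$ is the diameter of the set $\{x_1,\dots,x_n,y_1,\dots,y_n\}$, then for $t\le1$
\begin{equation}\label{Kbound}
|\partial_y^rK_n|\le Ct^{-(n-1+r)/2}e^{-D^2/Ct},\qquad \int_{I^n}|K_n|\,dx\le C\sqrt t,
\end{equation}
where $C$ depends only on $n$ and $r$.
\item As a function of $x$, $K_n$ vanishes on the boundary and satisfies
$$(\partial_t-\Delta_x)K_\gamma=2\sum_{i<j}\delta(x_i-x_j)\,\partial_{x_i}\partial_{x_j}K_{(ij)\gamma}.$$
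\item As a function of $y$, $K_n$ satisfies the Neumann boundary condition and
$$(\partial_t-\Delta_y)K_\gamma=2\sum_{i<j}\delta(y_i-y_j)\,\partial_{y_i}\partial_{y_j}K_{\gamma(ij)}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tilde K_n$ be the sum (\ref{K}) without the sign $\epsilon(z)$, and put $\tilde K_1(x,y,t)=-K_1(y,x,t)$. We treat $K$ and $\tilde K$ together. Note that
\begin{equation}\label{one}
\partial_xK_1=\sum_{f(z)=x}p_t(z-y),\qquad\partial_x\tilde K_1=\sum_{f(z)=x}\epsilon(z)p_t(z-y).
\end{equation}

\emph{Convergence.} While $x$ and $y$ stay inside given sectors, each $z$ is the image of $x$ by a fixed isometry. By Lemma \ref{YB}, the function (\ref{fourier}) attached to it does not change. There are $O((1+|z|)^{n-1})$ trees for each $z$. By (\ref{wbound}) the series converges with all its derivatives, up to the boundary of the sectors, and solves the heat equation there.

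Folding does not increase distances, so $|x_{\beta(a)}-y_a|\le|z_a-y_a|$. If $a$ and $b$ collide, then $|y_a-y_b|\le|z_a-y_a|+|z_b-y_b|$. Since a tree is connected, $D\le C|z-y|$ in every term. This gives the first bound in (\ref{Kbound}), and the second follows by integration.

\emph{The boundary.} When one coordinate of $x$ is at a small distance $s$ from $0$ or $1$, the points $z$ come in pairs $z^0\pm s\mathbf e_a$ on the two sides of a mirror. By Lemma \ref{YB} the two points carry the same function (\ref{fourier}), while $\epsilon$ changes sign. Thus $K_n$ is odd in $s$ and $\tilde K_n$ is even. These are the Dirichlet and Neumann conditions.

\emph{The hyperplane $x_i=x_j$.} Fix $y$ inside a sector. Let $x^0$ be an interior point of the cube with $x_i^0=x_j^0$ and no other coincidence, and put $\sigma=(ij)\gamma$. In view of (\ref{fourier}) we may let $\beta$ run over all of $S_n$. We pair $\beta$ with $\beta'=(ij)\beta$, and put $a=\beta^{-1}(i)$, $b=\beta^{-1}(j)$, $\tau=(ab)$.

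A point $z^0\in Z_\beta(x^0)=Z_{\beta'}(x^0)$ lies on exactly one hyperplane $H$, which is a collision hyperplane of $a$ and $b$. Let $\alpha$ be its normal pointing away from $y$, and let $h$ be the associated rational function. For $x$ near $x^0$, the point $z^0$ moves to points $z(x)\in Z_\beta(x)$ and $z'(x)\in Z_{\beta'}(x)$, which are affine in $x$ and symmetric with respect to $H$. The one lying beyond $H$ is
$$z^+(x)=\bar z(x)+\tfrac12|x_i-x_j|\,\alpha,\qquad \bar z=\tfrac12(z+z').$$

Let $R,\Lambda$ refer to the alcove at $z^0$ on the side of $y$, and $R^+,\Lambda^+$ to the alcove beyond $H$. Lemma \ref{YB} gives $R^+_\lambda=R_\lambda+\frac qhR_{\tau\lambda}$. Using $\tau\beta^{-1}=\beta'^{-1}$, $\beta^{-1}\gamma=\beta'^{-1}\sigma$ and $\tau\beta^{-1}\gamma=\beta^{-1}\sigma$, we get
$$R^+_{\beta^{-1}}R^+_{\beta^{-1}\gamma}=R_{\beta^{-1}}R_{\beta^{-1}\gamma}+\frac qh\big(R_{\beta'^{-1}}R_{\beta'^{-1}\sigma}+R_{\beta^{-1}}R_{\beta^{-1}\sigma}\big)+\frac{q^2}{h^2}R_{\beta'^{-1}}R_{\beta'^{-1}\gamma}.$$
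The last term is divisible by $q^{n+1}$, and $|\sigma|=n-2$. Taking the coefficient of $q^{n-1}$ gives
$$(\Lambda^+)^\beta_\gamma=\Lambda^\beta_\gamma+M/h,\qquad M=\Lambda^\beta_\sigma+\Lambda_\sigma^{\beta'}.$$
The same identity holds for $\beta'$, \emph{with the same $M$}. Use the contour of the alcove beyond $H$ in all integrals. On both sides of $x_i=x_j$, the contribution of our two terms to $K_n$ is then $\epsilon(z^0)$ times
$$J\Big[\frac{\Lambda_\gamma^\beta}{k_1\cdots k_n}\Big](z(x)-y)+J\Big[\frac{\Lambda_\gamma^{\beta'}}{k_1\cdots k_n}\Big](z'(x)-y)+J\Big[\frac{M}{h\,k_1\cdots k_n}\Big](z^+(x)-y).$$

The first two terms are smooth across $x_i=x_j$ and the third is continuous. Since $\Delta|x_i-x_j|=4\delta(x_i-x_j)$, applying $\partial_t-\Delta_x$ gives $-2\delta(x_i-x_j)$ times the derivative of the third integral in the direction $\alpha$. By (\ref{h}) this is
$$2\delta(x_i-x_j)\,J\Big[\epsilon_ak_a\,\epsilon_bk_b\,\frac{\Lambda_\sigma^\beta+\Lambda_\sigma^{\beta'}}{k_1\cdots k_n}\Big](z^0-y).$$
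Now sum over all pairs and all $z^0$. Only permutations $\beta\le\sigma$ contribute, and the sum factorizes over the two cycles of $\sigma$ by Section 4.3. One of these cycles contains $i$ and the other contains $j$. Multiplication by $\epsilon_ak_a$ under $J$ is differentiation with respect to $x_{\beta(a)}$. The result is therefore $2\delta(x_i-x_j)\partial_{x_i}\partial_{x_j}K_\sigma$, where (\ref{one}) is used if a cycle has length one.

The same computation applies to $\tilde K$. So $K_n$ and $\tilde K_n$ are continuous in their first argument and satisfy the equation in (2).

\emph{Reversing the billiard.} Write $z\in Z_\beta(x)$ as $z=wx$, with $w$ in the affine Weyl group, and let $\bar w$ be the linear part of $w$. Apply $w^{-1}$ to the segment from $y$ to $z$ and reverse it. This gives the segment from $x$ to $w^{-1}y\in Z_{\beta^{-1}}(y)$, in which particle $a$ is renamed $\beta(a)$.

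A set of collisions with product $\lambda$ now has product $\beta\lambda^{-1}\beta^{-1}$. Hence the pair $(\beta^{-1},\beta^{-1}\gamma)$ becomes $(\beta,\beta\gamma^{-1})$, and trees of type $\beta$ for $\gamma$ become trees of type $\beta^{-1}$ for $\gamma^{-1}$. The normals become $-\bar w^{-1}\alpha_\ell$. The substitution $k\mapsto-\bar w^{-1}k$ then matches the $h_\ell$, the exponentials and the contours in (\ref{fourier}), and it multiplies $k_1\cdots k_n$ by $(-1)^n\epsilon(z)$. Thus
$$K_\gamma(x,y,t)=(-1)^n\tilde K_{\gamma^{-1}}(y,x,t),$$
which also holds for $n=1$ by definition. As $(ij)\gamma^{-1}$ is the inverse of $\gamma(ij)$, this proves continuity in $y$ and the equation in (3).

The smooth pieces of $K_n$ thus agree along all walls in $x$ and in $y$. Hence $K_n$ is continuous, and (2) and (3) extend to all values of the other variable.
\end{proof}

\subsection{Arbitrary initial conditions}
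Extend $g_n^0$ by zero outside $I^n$, except that $g_1^0=1$ on $(1,\infty)$. Define distributions on $\R^n$, supported in $I^n$, by
$$\nu_n=\partial_1\cdots\partial_n\,g_n^0 .$$
They are finite measures when the initial data are smooth, or are step functions.

\begin{theorem}\label{main}
For every bounded measurable initial condition the loop functions exist, are unique, and are given for all $t>0$ by
\begin{equation}\label{formula}
g_n(x,t)=\sum_{\sigma\rho=\gamma}\int K_\sigma(x,y,t)\,\nu_\rho(dy).
\end{equation}
When the $\nu_m$ are not all measures, the integral is taken after integration by parts, as
\begin{equation}\label{parts}
\sum_{S}(-1)^{n-|S|}\int_{(0,1)^{S^c}}g^0_{\rho|S^c}\ \partial_{S^c}\big(K_\sigma|_{y_S=1}\big).
\end{equation}
Here $S$ runs over the sets of fixed points of $\rho$ and $\partial_{S^c}=\prod_{a\notin S}\partial_{y_a}$. The derivatives of $K_\sigma$ which occur are finite measures.
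\end{theorem}

Formula (\ref{formula}) has the shape of the Nica--Speicher formula for the free cumulants of products of free variables \cite[Lecture 14]{NS}. If $g_m^0=0$ for $m\ge2$, it reduces to $g_n=\int K_n\,\nu_1^{\otimes n}$. For other reservoir densities, one extends $g_1^0$ by these densities and adds the left one to $g_1$. The proof of the theorem uses two lemmas.

\begin{lemma}\label{super}
For each cycle $c$ occurring in some $\sigma\le\gamma$, let $\nu_c$ be any finite measure on $I^c$, and put $F_c=\sum_{\sigma\rho=c}\int K_\sigma\,\nu_\rho(dy)$. Then the $F_c$ are regular and satisfy (\ref{loop}). As $t\to0$, $F_\gamma$ tends in $L^1$ to $\nu_\gamma([0,x_1]\times\dots\times[0,x_n])$.
\end{lemma}

\begin{proof}
Regularity follows from Theorem \ref{kernel}. The factors of $K_\sigma$ depend on disjoint variables, so
$$(\partial_t-\Delta_x)K_\sigma=2\sum_{(ij)\le\sigma}\delta(x_i-x_j)\,\partial_{x_i}\partial_{x_j}K_{(ij)\sigma}.$$
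For fixed $i,j$, the map $(\sigma,\rho)\mapsto((ij)\sigma,\rho)$ is a bijection from the minimal factorizations of $\gamma$ with $(ij)\le\sigma$ onto the minimal factorizations of $(ij)\gamma$. The sum over the latter factorizes over the two cycles of $(ij)\gamma$, which gives (\ref{loop}). By (\ref{Kbound}), every term with $\sigma\ne\mathrm{id}$ is $O(\sqrt t)$ in $L^1$. The remaining term has the stated limit by dominated convergence.
\end{proof}

For a set partition $\mathcal P$ of $\{1,\dots,m\}$, let $\lambda_{\mathcal P}$ be the Lebesgue measure, with one variable for each block, on the set of $y\in I^m$ which are constant on the blocks.

\begin{lemma}\label{mixed}
Let $F$ be continuous on $I^m$ and smooth on each sector. Suppose that its derivatives of order $r$ are bounded by a continuous function $\Phi_r$, for each $r$. Then $\partial_1\cdots\partial_mF$ is a measure on the open cube, with total variation dominated by $2^m\sum_{\mathcal P}\Phi_{|\mathcal P|}\lambda_{\mathcal P}$. If $F$ vanishes on the boundary, the mixed derivative of its extension by zero is also a finite measure.
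\end{lemma}

\begin{proof}
Divide $I$ into equal intervals of length $\eta$ and consider a cell of the product grid. Grouping the coordinates which range over the same interval gives a partition $\mathcal P$ with, say, $r$ blocks. Choose one coordinate in each block. The mixed difference of $F$ over the cell is a sum of $2^{m-r}$ mixed differences in the chosen coordinates, the others being frozen at grid points. Each of these is taken over an $r$-dimensional box contained in one sector, so it is at most $\eta^r\sup\Phi_r$, the supremum being over the cell.

The discrete measures giving each cell its mixed difference converge to $\partial_1\cdots\partial_mF$ as distributions. They are dominated by Riemann sums for the stated measure, which proves the first claim. For the second, cells outside the cube contribute zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness was proved in Section 3. Suppose first that the $\nu_m$ are finite measures. Then $\nu_1$ has total mass one, and for $m\ge2$ integrating $\nu_m$ in any one variable gives zero. Lemma \ref{super} gives conditions (1) and (3) of Definition \ref{def}, and cyclic invariance is clear.

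If $x_a=0$, all the $K_\sigma$ vanish. If $x_a=1$, then $K_\sigma$ vanishes unless $\sigma$ fixes $a$, in which case it does not depend on $y_a$. For $n\ge2$ the point $a$ is then not fixed by $\rho$, so the integral is zero. For $n=1$ it is $1$. This proves condition (2).

If the $g_m^0$ are smooth with compact support in the open cube, then $\nu_1=(g_1^0)'dy+\delta_1$, and integration by parts gives (\ref{parts}). We show that (\ref{parts}) depends continuously on the initial data.

Fix $S$ and a cycle $c$ of $\sigma$, of length $m$. Take the total variation of the measure $\partial_{c\setminus S}(K_c|_{y_{c\cap S}=1})$ and integrate it over $x\in I^c$. We claim that for $t\le1$ the resulting measure has mass at most $C$, and that its one-dimensional marginals are at most $C\,dy$. For $m=1$ this follows from the properties of $K_1$, and for $c\subset S$ from (\ref{Kbound}). Otherwise Lemma \ref{mixed} and (\ref{Kbound}) bound the total variation by
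$$C\sum_{\mathcal P}t^{-(m-1+|\mathcal P|)/2}e^{-D^2/Ct}\lambda_{\mathcal P}.$$
With one variable $y_a$ fixed there remain $m+|\mathcal P|-1$ Gaussian integrations, each giving a factor $C\sqrt t$. This proves the claim.

Now take the product of these measures over the cycles of $\sigma$. A cycle of $\rho$ meets each of these cycles at most once. So the marginal of the product on the variables of a cycle of $\rho|S^c$ is at most $C$ times Lebesgue measure. Let $g^0$ and $\hat g^0$ be two initial conditions bounded by $L$ up to order $n$. Replacing the factors of $g^0_{\rho|S^c}$ one at a time, we find that the functions defined by (\ref{formula}) and (\ref{parts}) satisfy
\begin{equation}\label{stab}
\sup_{0<t\le1}\|g_n(\cdot,t)-\hat g_n(\cdot,t)\|_1\le C_{n,L}\sum_{m\le n}\|g_m^0-\hat g_m^0\|_1 .
\end{equation}

For $x$ in a sector and $t$ in a compact subset of $(0,\infty)$, we can also apply Lemma \ref{mixed} to the derivatives of $K_c$ in $x$ and $t$. The same argument then bounds the supremum of each derivative of $g_n-\hat g_n$ by a constant times the right side of (\ref{stab}).

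Finally, approximate each $g_m^0$ in $L^1$ by uniformly bounded, cyclically invariant, smooth functions with compact support. The solutions converge with all derivatives on each sector, so the limit is regular and satisfies (1) and (2). It satisfies (3) by (\ref{stab}).
\end{proof}

\section{The kernel as a free cumulant}

Let $\cD=C(I)$, and let $\mathcal B$ be the algebra freely generated by $\cD$ and by symbols $P_x$, $x\in I$. A conditional expectation $\mathcal B\to\cD$ is a $\cD$-bimodule map which is the identity on $\cD$. Its $\cD$-valued free cumulants $\kappa_n^\cD$ are defined by the usual sum over $NC(n)$, in which inner blocks are evaluated first and inserted as elements of $\cD$. Conversely, prescribing the cumulants of the generators defines a conditional expectation \cite{Sp}. Such cumulants are used in \cite{Be} for the matrix $G$, with $x$ as the space variable. Here $x$ labels the operators, and the space variable is $y$.

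For $t>0$, define $E_t:\mathcal B\to\cD$ by
$$\kappa_n^\cD(P_{x_1}d_1,\dots,P_{x_{n-1}}d_{n-1},P_{x_n})(y_n)=\int K_n(x,y,t)\prod_{a<n}d_a(y_a)\,dy_a,$$
and put $\varphi_t=\varphi\circ E_t$. In the term of the moment-cumulant formula indexed by $\sigma$, the elements of $\cD$ lying in one block of the Kreweras complement are evaluated at a common point. Hence
\begin{equation}\label{mom}
\varphi_t(P_{x_1}d_1\cdots P_{x_n}d_n)=\sum_{\sigma\rho=\gamma}\int K_\sigma(x,y,t)\prod_{a=1}^nd_a(y_a)\,\lambda_\rho(dy),
\end{equation}
where $\rho$ is viewed as a partition in $\lambda_\rho$. By cyclic invariance, $\varphi_t$ is a trace.

\begin{theorem}\label{free}
For every $t>0$, $E_t$ vanishes on the two-sided ideal generated by
$$P_0,\qquad P_1-1,\qquad P_xP_{x'}-P_{x\wedge x'}\quad(x,x'\in I).$$
In the quotient, the $P_x$ are commuting idempotents with $\varphi_t(P_{x_1}\cdots P_{x_n})=\min(x_1,\dots,x_n)$, and their $\cD$-valued free cumulants are given by the kernels $K_n$.
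\end{theorem}

For example, suppose that $g^0_m=0$ for $m\ge2$ and $g_1^0(x)=\int_0^xd(y)\,dy$, with $d\in\cD$ and $\varphi(d)=1$. Then Theorem \ref{main} takes the form
$$g_n(x_1,\dots,x_n,t)=\varphi\big(\kappa_n^\cD(P_{x_1}d,\dots,P_{x_n}d)\big),$$
which is the finite-time version of (\ref{biane}).

\begin{proof}
An element of $\cD$ is determined by its integrals against elements of $\cD$, and $\varphi_t$ is a trace. So it suffices to check each relation under $\varphi_t$, at the beginning of a word. By (\ref{K1}) and the Dirichlet condition, $P_0$ and $P_1$ have the same mixed cumulants as $0$ and $1$. This gives the first two relations. Also $\varphi_t(P_x)=x$ by (\ref{K1}).

We prove by induction on $n\ge2$ the equality of
$$F=\varphi_t(P_{x_1}P_{x_2}d_2\cdots P_{x_n}d_n)\quad\text{and}\quad F'=\varphi_t(P_{x_1\wedge x_2}d_2P_{x_3}d_3\cdots P_{x_n}d_n).$$
Lemma \ref{super} applies to (\ref{mom}). It shows that $F$ and $F'$ are regular, and that both tend in $L^1$ to $\int_0^{\min x}d_2\cdots d_n\,dy$. They have the same boundary values, by the first two relations and the induction hypothesis.

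Both solve the heat equation inside the sectors. On $x_i=x_j$, the density of $(\partial_t-\Delta)F$ is $2\,\partial_i\varphi_t(W)\,\partial_j\varphi_t(W')$, where $W$ and $W'$ are obtained by cutting the cyclic word just before $P_{x_i}$ and just before $P_{x_j}$. There are four cases.

If $(i,j)=(1,2)$, then $\varphi_t(W)=x_1$ and the density is $2\,\partial_2\varphi_t(W')$. The function $F'$ has the same density, since $x_1\wedge x_2=\frac12(x_1+x_2-|x_1-x_2|)$.

If $3\le i<j$, then $P_{x_1}P_{x_2}$ lies in the shorter word $W'$, and by induction it can be replaced by $P_{x_1\wedge x_2}$.

If $i=1$ and $j\ge3$, the same replacement can be made in $W$, and $\partial_1$ produces the factor $1_{x_1<x_2}$.

If $i=2$ and $j\ge3$, then $W'$ begins with $P_{x_j}$ and ends with $P_{x_1}$. By the trace property and induction, these two letters can be replaced by $P_{x_1\wedge x_j}$. Then $\partial_j$ produces the factor $1_{x_j<x_1}$, which equals $1_{x_2<x_1}$ on the hyperplane.

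In the last three cases we obtain the density given by Lemma \ref{super} for $F'$, which does not depend on $x_2$ when $x_1<x_2$, nor on $x_1$ when $x_2<x_1$. Lemma \ref{unique} now gives $F=F'$.
\end{proof}

The theorem is algebraic, and we neither prove nor use positivity of $E_t$ on all of $\mathcal B$. Part (3) of Theorem \ref{kernel} suggests how to think of it. The idempotent $P_x$ stands for $U_t\Pi_xU_t^*$, where $\Pi_x$ projects on the first $xN$ sites of the closed chain. Conjugation preserves the relations between these projections, while making them asymptotically free from the diagonal matrices as $t\to\infty$.

\section{Return to the loop polynomials}

Let $\psi(y)=\cos\pi y$, viewed like the $\Pi_x$ as a random variable on $I$.

\begin{theorem}\label{long}
For every bounded measurable initial condition and every $n$, as $t\to\infty$ and uniformly in $x\in I^n$,
$$g_n(x,t)=\kappa_n(\Pi_{x_1},\dots,\Pi_{x_n})+Ae^{-\pi^2t}\sum_{a=1}^n\kappa_{n+1}(\Pi_{x_1},\dots,\Pi_{x_a},\psi,\Pi_{x_{a+1}},\dots,\Pi_{x_n})+O(te^{-2\pi^2t}),$$
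where $A=2\pi\int_0^1(g_1^0(y)-y)\sin(\pi y)\,dy$.
\end{theorem}

\begin{proof}
We first expand the kernel. Fix $x$ and let $H_s$ be the Neumann heat semigroup in $y$. By Theorem \ref{kernel}(3), for $t\ge1$,
\begin{equation}\label{duh}
K_n(t)=H_{t-1}K_n(1)+2\sum_{i<j}\int_1^tH_{t-s}\big(\delta_{ij}F_{ij}(s)\big)\,ds,
\end{equation}
where $\delta_{ij}=\delta(y_i-y_j)$ and $F_{ij}=\partial_{y_i}\partial_{y_j}K_{\gamma(ij)}$. Let $F$ be a function on the hyperplane $y_i=y_j$. For $s\le1$ and $n<p<\infty$, the Gaussian bounds for $H_s$, with H\"older's inequality and Schur's test, give
$$\|H_s(\delta_{ij}F)\|_\infty\le Cs^{-\frac12-\frac{n-1}{2p}}\|F\|_p,\qquad\|\nabla H_s(\delta_{ij}F)\|_p\le Cs^{-1+\frac1{2p}}\|F\|_p .$$
Both powers of $s$ are integrable at $0$. For $s\ge1$ and a finite measure $\mu$, the cosine expansion gives $\|\nabla H_s\mu\|_\infty\le Ce^{-\pi^2s}\|\mu\|$. It also shows that $H_s\mu$, minus its components on $1,\psi(y_1),\dots,\psi(y_n)$, is bounded by $Ce^{-2\pi^2s}\|\mu\|$.

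We claim that $\|\nabla_yK_n(t)\|_p\le C_{n,p}e^{-\pi^2t}$ for all $p<\infty$ and $t\ge1$, uniformly in $x$. This is clear for $n=1$, and for $t\le2$ it follows from regularity. If it holds for shorter loops, then the Cauchy--Schwarz inequality gives $\|F_{ij}(s)\|_p\le Ce^{-2\pi^2s}$, and the claim for $n$ follows from (\ref{duh}).

Now project (\ref{duh}) on the modes $1$ and $\psi(y_a)$ and on their complement. With the bound just obtained for $F_{ij}$, this gives, uniformly in $x$ and $y$,
\begin{equation}\label{exp}
K_n(x,y,t)=u_n(x)+2e^{-\pi^2t}\sum_{a=1}^nv_{n,a}(x)\,\psi(y_a)+O(te^{-2\pi^2t})
\end{equation}
for some bounded functions $u_n$ and $v_{n,a}$.

We identify these functions by means of Theorem \ref{free}. Together with (\ref{K1}), it gives
$$\varphi_t(P_{x_1}\cdots P_{x_n})=\varphi(\Pi_{x_1}\cdots\Pi_{x_n}),\qquad\varphi_t(P_{x_1}\cdots P_{x_n}\psi)=e^{-\pi^2t}\varphi(\Pi_{x_1}\cdots\Pi_{x_n}\psi).$$
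Insert (\ref{exp}) in (\ref{mom}). The first identity yields $\sum_{\sigma\le\gamma}u_\sigma=\varphi(\Pi_{x_1}\cdots\Pi_{x_n})$, so $u_n=\kappa_n(\Pi_{x_1},\dots,\Pi_{x_n})$.

In the second identity we use $\varphi(\psi)=0$ and $\varphi(2\psi^2)=1$. At order $e^{-\pi^2t}$, a term $v\,\psi(y_a)$ contributes only if $a$ lies in the cycle of $\rho=\sigma^{-1}\gamma$ containing $n$. This means that $a$ is the largest element of an outer block of $\sigma$, that is, of a block not nested in another one. Adding $n+1$ to such a block produces, exactly once, each element of $NC(n+1)$ in which $n+1$ is not a singleton. Since $\kappa_1(\psi)=0$, we can compare with the moment-cumulant formula for $\varphi(\Pi_{x_1}\cdots\Pi_{x_n}\psi)$. By induction, $v_{n,n}=\kappa_{n+1}(\Pi_{x_1},\dots,\Pi_{x_n},\psi)$. Cyclic invariance gives the other $v_{n,a}$.

Suppose now that the $\nu_m$ are measures, and insert (\ref{exp}) in (\ref{formula}). If $\rho\ne\mathrm{id}$, then $\nu_\rho$ gives zero integral to every function of a single variable, so the corresponding term is $O(te^{-2\pi^2t})$. The term $\rho=\mathrm{id}$ gives the stated expansion, since $2\int\psi\,d\nu_1=A$.

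In general, restart the solution at time $1$. By Lemma \ref{mixed} the new $\nu_m$ are measures, and by the heat equation for $g_1$ the new constant is $e^{-\pi^2}A$.
\end{proof}

Applied to the time-independent solution formed by the loop polynomials, Theorem \ref{long} gives (\ref{biane}), which is Theorem 6.1 of \cite{Bi}. The M\"obius function of $NC(n)$ counts prime Schr\"oder trees up to sign \cite[Section 4.3]{Bi}. Expanding the cumulant therefore gives Theorem 5.1 of \cite{Bi}. In the same way, each cumulant in the correction is a sum over prime Schr\"oder trees with $n+2$ leaves.

The rate $e^{-\pi^2t}$ is exact for every $n$ as soon as $A\ne0$. Indeed, on the sector $x_1\le\dots\le x_n$ the sum over $a$ has the form $\sum_jq_j(x)\sin\pi x_j$, where the $q_j$ are polynomials. Only the partition with one block contributes to the constant term of $q_1$, which equals $n/\pi$. So the sum does not vanish identically.

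\end{document}
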